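\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\bar}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Defn}[1]{{\boldmath\it\bfseries #1}}
\newcommand{\bg}{\mathbf g}
\newcommand{\bD}{\mathbf D}
\newcommand{\Lb}{\underline L}
\newcommand{\chib}{\underline\chi}
\newcommand{\etab}{\underline\eta}
\newcommand{\omb}{\underline\omega}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
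\numberwithin{equation}{section}

\title[Shear and trapped surfaces]{Asymptotically hyperbolic vacuum data with shear is trapped in the past}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the past development of polyhomogeneous asymptotically hyperbolic vacuum data of any size. If the shear-free condition fails, as it does generically, then the development contains closed past-trapped surfaces of arbitrarily large area. Such data is not a hyperboloidal slice of any asymptotically flat vacuum spacetime, whatever the regularity of null infinity. If the condition holds, then the far part of the development ends at a Cauchy horizon across which the metric is H\"older continuous. For spherical conformal boundary we find the exact decay rate of the shear at which the distant trapped surfaces disappear.
\end{abstract}

\maketitle

%------------
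\section*{Introduction}

A spacelike slice that runs out to null infinity has asymptotically hyperbolic geometry. Large families of vacuum data with this geometry were constructed by Lars Andersson, Piotr Chru\'sciel, and Helmut Friedrich \cite{ACF}, \cite{AC-Diss}. Andersson and Chru\'sciel found that generic members of these families violate a boundary condition, the shear-free condition, without which no development has a smooth or polyhomogeneous conformal infinity \cite{AC-PRL}. They asked which asymptotic conditions are physically appropriate, and how much generality is lost by imposing the ones that make a compactification smooth. One of the tests they proposed is whether a class of data includes those which evolve from asymptotically flat Cauchy data.

Paul Allen and Iva Stavrov Allen \cite{AS} approached this question by approximation. They proved that smoothly compactifiable shear-free data is dense among polyhomogeneous constant-mean-curvature (CMC) data, in the H\"older norms of the physical metric; see also \cite{AILS-SF}. As they point out, these norms cannot detect the shear. It thus remains possible that the generic data describes perfectly good isolated systems, and that the shear-free condition reflects only a limitation of conformal methods.

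We show that this is not so. The meaning of the shear appears when the data is evolved toward the \emph{past}. If the shear is nonzero at a single boundary point, however small it may be, then the past development contains an entire end foliated by closed past-trapped surfaces. We deduce that every polyhomogeneous hyperboloidal slice of an asymptotically flat vacuum spacetime is shear-free. No conformal completion of the spacetime is assumed, so the condition costs no physical generality. Conversely, for shear-free data we construct the far part of the past development all the way to its Cauchy horizon.

Trapped surfaces are therefore a generic feature of this class of spacetimes, even arbitrarily near the Minkowski hyperboloid. For example, a smooth bounded domain in $\mathbb R^3$ with connected boundary determines a vacuum spacetime through its Loewner--Nirenberg metric. A ball gives a piece of Minkowski space. Every other domain gives a spacetime with closed trapped surfaces.

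Trapped surfaces were first shown to form in vacuum by Demetrios Christodoulou \cite{Chr}, from specially prepared large characteristic data. For spacelike data see \cite{LiYu}, \cite{ChenKlainerman}. We use his mechanism, in which shear is transported along one null direction and inserted into the Raychaudhuri equation along the other. We also use the idea of Klainerman, Luk, and Rodnianski \cite{KLR} of deforming a sphere within a null hypersurface when the shear is present only in some directions. Rescalings that turn such problems into small data problems appear in \cite{KR}, \cite{RT}, \cite{Carruth}. What is new here is that no pulse has to be prepared, since the boundary value of the shear supplies one at every scale.

That the shear is attached to the generators of the past Cauchy horizon is noted in \cite{Friedrich-Peeling}, but we know of no earlier construction of this horizon for general polyhomogeneous data. The closest results are Anderson's self-similar examples in $4+1$ dimensions \cite{Anderson}, and the weak null singularities and Cauchy horizons of \cite{Luk}, \cite{DafermosLuk}. Our construction interpolates between a crude top-order energy estimate and sharp transport estimates, a scheme we take from work on big bang singularities \cite{FRS}.

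%---------------
\section{Discussion of main results}

\subsection{Asymptotically hyperbolic initial data}
Throughout, $\bar M$ is a compact $3$-manifold with connected boundary, $M$ is its interior, and $\rho$ is a smooth defining function for $\partial M$. A smooth tensor field on $M$ is \Defn{polyhomogeneous} if it has an asymptotic expansion at $\partial M$, which may be differentiated term by term, in the functions $\rho^s(\log\rho)^p$. The coefficients are smooth on $\partial M$, and only finitely many pairs $(s,p)$ occur below any given value of $\operatorname{Re}s$.

By a \Defn{data set} we mean a smooth solution $(g,K)$ of the vacuum constraint equations on $M$ such that
\begin{enumerate}
\item $\bar g=\rho^2g$ and $\bar\Sigma=\rho(K+g)$ are polyhomogeneous;
\item $\bar g$ extends to a Lipschitz metric on $\bar M$, and $w:=|d\rho|_{\bar g}$ equals $1$ on $\partial M$;
\item $\bar\Sigma$ is bounded on $\bar M$.
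\end{enumerate}
The mean curvature need not be constant. We call the data set \Defn{regular} if $\bar g\in C^2(\bar M)$ and $\bar\Sigma\in C^1(\bar M)$. The data considered in \cite{AS} is regular. We write $\gamma$ for the metric induced on $\partial M$ by $\bar g$.

Let $(\cM,\bg)$ be the maximal globally hyperbolic development \cite{CBG}, with connection $\bD$. Our convention is $K(X,Y)=-\bg(\bD_Xn,Y)$, where $n$ is the future unit normal. Thus $K=-g$ on the future unit hyperboloid of Minkowski space. A closed spacelike surface is \Defn{past-trapped} if its expansions along both future null normals are positive.

\subsection{The shear}
The \Defn{shear} $\sigma$ is the trace-free part of the restriction of
\[
w^{-1}\Hess_{\bar g}\rho-\bar\Sigma
\]
to the level sets of $\rho$. If $\nu$ is the unit normal of these sets in $M$ pointing toward infinity, then $\rho^{-1}\sigma$ is the trace-free part of their second fundamental form along $n-\nu$. The tensor $\sigma$ is polyhomogeneous and bounded; we always measure it with $\bar g$.

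The data is \Defn{shear-free} if $\sigma\to0$ at $\partial M$. For regular CMC data this is the condition used in \cite{AS}, because the constraints make the remaining components of $\Hess_{\bar g}\rho-\frac13(\Delta_{\bar g}\rho)\bar g-\bar\Sigma$ vanish on $\partial M$.

The \Defn{order} $\delta_0\in[0,\infty]$ of the shear is the least real part of an exponent occurring in the expansion of $\sigma$. The data is shear-free exactly when $\delta_0>0$. For regular data, either $\delta_0=0$ or $\sigma=O(\rho)$. Replacing $\rho$ by $\theta\rho$ replaces $\sigma$ by $\theta\sigma+O(\rho)$, so none of the conditions below depends on the defining function.

\subsection{The trapping theorem}

\begin{theorem}\label{Trapping}
Let $(g,K)$ be a data set.
\begin{enumerate}
\item\label{Trap-a} Suppose that $\delta_0\le\frac12$, as is the case whenever the data is not shear-free. Then $J^-(M)\subset\cM$ contains a spacelike hypersurface foliated by closed past-trapped surfaces $S_V\cong\partial M$, $V\ge V_0$, whose areas tend to infinity. For each compact $\cK\subset M$, the surface $S_V$ is disjoint from $J^-(\cK)$ when $V$ is large.
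\item\label{Trap-b} Suppose that $\delta_0>\frac12$ and that $\partial M$ is a sphere. Then there is a compact $\cK\subset M$ such that every closed past-trapped surface in $J^-(M)$ lies in $J^-(\cK)$.
\end{enumerate}
In particular, regular data with spherical boundary is shear-free if and only if the past-trapped surfaces in $J^-(M)$ are confined to the past of a compact set.
\end{theorem}

The condition $\delta_0\le\frac12$ says that $\int\rho^{-2}|\sigma|^2\,d\rho\,dA_\gamma$ diverges. In the proof $\sigma/\rho$ plays the role of the Bondi news, so this integral may be thought of as radiated energy.

To obtain examples, let $\bar\lambda$ be any smooth metric on $\bar M$. By \cite{ACF} there is a complete metric $g$ of scalar curvature $-6$ conformal to $\bar\lambda$, and $(g,-g)$ is a regular data set. For a Euclidean domain, $g$ is the Loewner--Nirenberg metric \cite{LN}. Since $\bar\Sigma=0$, the boundary value of $\sigma$ is a nonzero multiple of the trace-free second fundamental form of $\partial M$ in $(\bar M,\bar\lambda)$. This gives the following.

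\begin{corollary}\label{Generic}
The development of $(g,-g)$ contains closed past-trapped surfaces of arbitrarily large area for every $\bar\lambda$ in the open dense set of metrics for which $\partial M$ is not totally umbilic. This applies to every smooth bounded domain in $\mathbb R^3$ with connected boundary, other than a ball.
\end{corollary}

Reversing time, the data $(g,g)$ produces future-trapped surfaces in its future.

\subsection{The horizon theorem}
We write the spacetime metric in the double null form
\begin{equation}\label{Metric}
\bg=-e^{\phi}\,du\,dv+v^2h_{AB}\Big(dy^A-B^A\frac{dv}{v}\Big)\Big(dy^B-B^B\frac{dv}{v}\Big),
\end{equation}
where $y\in\partial M$, and where $u=\rho$ and $v=1/\rho$ on $M$.

\begin{theorem}\label{Horizon}
Let $(g,K)$ be a data set with $\sigma=O(\rho^\delta)$, where $0<\delta\le1$, and let $R$ be large.
\begin{enumerate}
\item\label{Hor-a} The set $J^-(M)\setminus J^-(\{\rho\ge1/R\})$ is the region $\{v>R,\ 0<u\le1/v\}\times\partial M$, with a metric of the form \eqref{Metric}. The fields $\phi$, $h-\gamma$, $B$ are $O(v^{-\delta/2})$, and they are locally of class $C^{0,\delta}$ up to $u=0$. Hence $\cM$ has a $C^{0,\delta}$ Lorentzian extension across the null hypersurface $u=0$.
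\item\label{Hor-b} If $\sigma$ is not $O(\rho)$, then there is a disc $\cO\subset\partial M$ with the following property. For $y\in\cO$ and $v$ large, the null geodesic $u\mapsto(u,v,y)$ reaches $u=0$ in finite affine parameter, and the curvature is unbounded in a parallel frame along it.
\end{enumerate}
\end{theorem}

For regular shear-free data the extension is Lipschitz. We do not claim that the extension solves the field equations for $u<0$, and we do not describe the past boundary of $\cM$ when $\delta_0=0$.

\subsection{Slices of isolated systems}
Let $\cV$ be a smooth globally hyperbolic vacuum spacetime with a noncompact spacelike Cauchy surface $M_0$. We need only one consequence of asymptotic flatness:
\begin{equation}\label{Untrapped}
\parbox{0.82\textwidth}{There is a smooth proper function $r\colon M_0\to[0,\infty)$ whose level sets for $r\ge r_0$ are regular and have negative expansion along the inward future null normal.}
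\end{equation}
This holds if the metric of $M_0$ tends to the Euclidean one at infinity, while its first derivatives and the second fundamental form are $o(1/r)$.

A spacelike acausal hypersurface $M\subset I^+(M_0)$, closed as a subset of $\cV$, is a \Defn{hyperboloidal slice} if
\[
M_0\subset I^-(M)\qquad\text{and}\qquad M_0\cap D^-(M)\ \text{ is relatively compact}.
\]
Here $D^-(M)$ is the past domain of dependence. Thus every point of $M_0$ can signal to $M$, while every distant point can also send a signal that misses $M$. This is how a slice ending on a cut of future null infinity behaves, but the definition makes no reference to null infinity.

\begin{theorem}\label{Slices}
Suppose that $\cV$ satisfies \eqref{Untrapped}. If a data set is induced on a hyperboloidal slice of $\cV$, then it is shear-free. In fact $\sigma=O(\rho)$.
\end{theorem}

Here is an outline of the proofs. Near infinity every data set is close to a hyperboloid in Minkowski space, written in half-space coordinates. In \S\ref{Prelim} we choose a frame in which that model has constant coefficients, and in \S\ref{Initial} we estimate the deviation from it on $M$. In \S\ref{Past} we show that all Sobolev norms of the deviation grow at most like one fixed power of $1/u$. This gives existence for $uv$ bounded below. For shear-free data, interpolation and transport estimates then give existence down to $u=0$. In \S\ref{Trapped} we construct the trapped surfaces and prove the theorems.

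%------
\section{Technical preliminaries}\label{Prelim}

\subsection{The double null gauge}
Fix collar coordinates $(\rho,y)$ in which $\partial_\rho$ is $\bar g$-orthogonal to $\partial M$. Let $u$ and $v$ be the optical functions equal to $\rho$ and $1/\rho$ on the collar, with level sets tangent to $n+\nu$ and $n-\nu$ respectively. Extend $y$ to be constant on the generators of the level sets of $v$. Wherever these functions are coordinates, the metric has the form \eqref{Metric}. Both $u$ and $v$ are nondecreasing along future causal curves.

The surfaces $S_{u,v}$ of constant $u$ and $v$ have metric $q=v^2h$, connection $\nabla$, Gauss curvature $\kappa$, and null normals
\[
\Lb=\partial_u,\qquad L=\partial_v+v^{-1}B,\qquad \bg(L,\Lb)=-\tfrac12e^\phi.
\]
For $X$ tangent to $S_{u,v}$ we write
\[
\bD_XL=\chi X+\etab(X)L,\qquad \bD_X\Lb=\chib X+\eta(X)\Lb,\qquad \omb=\partial_u\phi .
\]
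Thus $\chi$ and $\chib$ are $q$-symmetric endomorphisms. We measure them with $q$, and a hat denotes the trace-free part. We have $\bD_LL=(L\phi)L$ and $\bD_{\Lb}\Lb=\omb\Lb$, while $\bD_{\Lb}L=\frac12e^\phi\eta^\sharp$ and $\bD_L\Lb=\frac12e^\phi\etab^\sharp$. Moreover
\begin{equation}\label{First}
\partial_uq=2q(\chib\,\cdot,\cdot),\qquad \eta+\etab=d\phi,\qquad \partial_uB=\tfrac12ve^\phi(\eta-\etab)^\sharp ,
\end{equation}
where $d$ and $\sharp$ refer to $(S_{u,v},q)$.

We use four of the vacuum structure equations:
\begin{subequations}
\begin{align}
\partial_u(e^{-\phi}\tr\chib)&=-e^{-\phi}|\chib|^2,\label{Ray}\\
\partial_u\etab&=\Div\chib-d\tr\chib+(\tr\chib)\eta,\label{Torsion}\\
\nabla_L\chib+\tfrac12(\tr\chi)\chib+\tfrac12(\tr\chib)\chi&=\tfrac14e^\phi\big(2\Sym\nabla\etab+2\etab\otimes\etab-\kappa q\big)^\sharp,\label{Cross}\\
L\omb&=\tr\chi\tr\chib-\tr(\chi\chib)+\tfrac12e^\phi\big(\kappa+2\langle\eta,\etab\rangle_q-|\eta|_q^2\big).\label{Lapse}
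\end{align}
\end{subequations}
Here $\nabla_L$ is the projection of $\bD_L$. These are the equations of \cite[Chapter 1]{Chr}, with $4\Omega^2=e^\phi$, with the null second fundamental forms multiplied by $\Omega$, and with the spacetime curvature eliminated by the Gauss and Codazzi equations.

\subsection{A system with constant coefficients}
Tensors tangent to $S_{u,v}$ are regarded as tensors on $(\partial M,\gamma)$ that depend on $(u,v)$. Let $\mathring\nabla$ be the connection of $\gamma$. Set
\[
s=-\log(uv),\qquad z=\log v,
\]
so that $s=0$ on $M$ and $s$ increases toward the past. In the coordinates $(s,z,y)$, the symbol $Z^j$ denotes any derivative of order $j$ formed from $\partial_z$ and $\mathring\nabla$. Such derivatives are measured with $\gamma$.

Define an endomorphism $F$ of $T\partial M$ by $\partial_uF=-\chib F$, its value on $M$ being the positive square root of $h^{-1}\gamma$. Then $h(F\cdot,F\cdot)=\gamma$. Given a local $\gamma$-orthonormal frame $e_1,e_2$ on $\partial M$, put
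\[
\xi=(u/v)^{1/2}e^{\phi/2}F,\qquad E_A=\xi e_A,\qquad E_3=u\Lb=-\partial_s,\qquad E_4=vL=\partial_z-\partial_s+B.
\]
With $\lambda^2=uve^\phi$, the nonzero inner products are $\bg(E_A,E_A)=\lambda^2$ and $\bg(E_3,E_4)=-\lambda^2/2$.

Write $\bD E_a=\varpi^b_aE_b$. By metric compatibility, every $\varpi_a^b$ is a constant linear combination of the seven forms
\begin{equation}\label{Seven}
\varpi^A_3,\ \varpi^4_4,\ \varpi^1_2\qquad\text{and}\qquad \varpi^A_4,\ \varpi^3_3 .
\end{equation}
\emph{The forms of the first group annihilate $E_3$, and those of the second annihilate $E_4$.} Indeed, $L$ and $\Lb$ are pregeodesic, $\bD_{\Lb}L$ and $\bD_L\Lb$ are tangent to $S_{u,v}$, and the tangential part of $\bD_{\Lb}(Fe_A)$ vanishes.

Let $\Gamma$ denote the values of the forms \eqref{Seven} on the frame, after the connection form of $(e_1,e_2)$ has been subtracted from $\varpi^1_2$. Let $W$ denote the frame components of the curvature tensor of type $(1,3)$. Then $\Gamma$ and $W$ are collections of tensors on $\partial M$.

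For the flat metric $-du\,dv+v^2|dy|^2$, the array $\Gamma$ is a constant $\mathring\Gamma$. Its nonzero entries are $\varpi^B_4(E_A)=\delta^B_A$ and $\varpi_3^3(E_3)=\varpi^4_4(E_4)=1$. Our unknown is
\[
\Phi=(\Gamma-\mathring\Gamma,\ W,\ \xi,\ B).
\]
Among its components are
\[
\Theta:=uF^{-1}\chib F,\qquad F^{-1}(v\chi-I)F,\qquad u\omb,\qquad vL\phi.
\]

\begin{lemma}\label{System}
Suppose that \eqref{Metric} is a vacuum metric.
\begin{enumerate}
\item\label{Sys-a} We have
\begin{equation}\label{Hyp}
\partial_s\Phi=P\,\partial_z\Phi+P\,\mathring\nabla_B\Phi+P^A\mathring\nabla_{\xi e_A}\Phi+\mathcal L\Phi+\mathcal Q(\Phi,\Phi).
\end{equation}
Here $P$, $P^A$, the linear map $\mathcal L$, and the bilinear map $\mathcal Q$ have universal constant coefficients in orthonormal frames. The matrices $P$ and $P^A$ are symmetric, and $0\le P\le I$.
\item\label{Sys-b} If $|Z^j(\Gamma-\mathring\Gamma,\xi,B)|\le\epsilon\le1$ at a point for $j\le k+1$, then $|Z^jW|\le C_k\epsilon$ there for $j\le k$.
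\end{enumerate}
\end{lemma}

\begin{proof}
We compute at a point where $\mathring\nabla e_A=0$. The coefficients of the brackets $[E_a,E_b]$ are linear in $\Gamma$. If $\varpi$ belongs to the first group in \eqref{Seven}, then Cartan's structure equation gives
\[
E_3(\varpi(E_b))=d\varpi(E_3,E_b)+\varpi([E_3,E_b])=W+\Gamma*\Gamma,
\]
where $*$ denotes a bilinear expression with constant coefficients. For the second group the same holds with $E_4$ in place of $E_3$. The brackets $[E_3,E_A]$ and $[E_3,E_4]$ show that $E_3\xi$ and $E_3B$ have the form $\Gamma*\xi$.

For $W$ we use the evolution equations for its electric and magnetic parts relative to $E_3+E_4$; see \cite{Friedrich-Reductions}. They read
\[
(E_3+E_4)W+J^3(E_4-E_3)W+J^AE_AW=\Gamma*W,
\]
where the $J^i$ are constant symmetric matrices with eigenvalues $0,\pm\frac12,\pm1$.

Since the model metric is flat, $(\mathring\Gamma,0,0,0)$ is a constant solution of all these equations. Subtracting it gives \eqref{Hyp}.

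For \eqref{Sys-b}, evaluate the structure equations on pairs taken from $E_4-E_3=\partial_z+B$, $E_1$, $E_2$. These vectors span the tangent spaces of the spacelike level sets of $s$. We obtain every curvature component whose first two arguments are tangential, as a polynomial without constant term in $Z^j(\Gamma-\mathring\Gamma,\xi,B)$, $j\le1$. Its coefficients are constant, apart from the Gauss curvature of $\gamma$. The vanishing of the Ricci tensor determines the other components.
\end{proof}

\subsection{A comparison lemma}
The following standard fact underlies the invisibility of trapped surfaces from infinity; compare \cite[\S9.2]{HE}.

\begin{lemma}\label{Compare}
Let $S'$ and $S$ be spacelike surfaces in a vacuum spacetime such that no future timelike curve runs from $S'$ to $S$. Then any nonconstant future causal curve $c$ from $S'$ to $S$ is a null geodesic orthogonal to both. The expansion of $S'$ along $\dot c$ is at least that of $S$.
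\end{lemma}

\begin{proof}
The first assertion is \cite[Theorem 10.51]{ONeill}, applied at each end. Choose orthonormal fields $X_1,X_2$ along $c$ that are orthogonal to $\dot c$, parallel modulo $\dot c$, and tangent to $S'$ and $S$ at the ends. Consider a variation $c_\epsilon$ with field $X_i$, acceleration $A$, and endpoints on the two surfaces. At $\epsilon=0$ we have $\partial_\epsilon\bg(\dot c,\dot c)=0$ and
\[
\tfrac12\partial_\epsilon^2\,\bg(\dot c,\dot c)=-\mathrm{Riem}(X_i,\dot c,\dot c,X_i)+\bg(A,\dot c)^{\displaystyle\cdot}.
\]
If the integral of this expression were negative, we could alter $A$ between the endpoints to make it negative everywhere, and $c_\epsilon$ would be timelike. So the integral is nonnegative. On summing over $i$ the curvature terms cancel, and the boundary terms give the difference of the expansions.
\end{proof}

%---------------
\section{Analysis on $M$}\label{Initial}

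On $M$ we have $\partial_z=-\rho\partial_\rho$. We write $O_*(\rho^a)$ for a field whose $Z$-derivatives of all orders are $O(\rho^a)$. A polyhomogeneous field that is $O(\rho^a)$ is $O_*(\rho^a)$. Thus $\bar g=d\rho^2+\gamma+O_*(\rho)$ and $\bar\Sigma=O_*(1)$.

\begin{lemma}\label{InitialValues}
On $M$, the fields $\Phi$, $F-I$, $\phi$, $\eta$, $\etab$ are $O_*(\rho)$, and
\[
|\hat\chib|=|\sigma|/2w,\qquad \tr\chib=O(\rho).
\]
If the data is shear-free, then $\rho^{-1}\tr\chib\to-\frac12\kappa_\gamma$ uniformly as $\rho\to0$, where $\kappa_\gamma$ is the Gauss curvature of $\gamma$.
\end{lemma}

\begin{proof}
Since $\nu(\log\rho)=-w$, we have on $M$
\[
E_3=\frac{n-\nu}{2w},\qquad E_4=\frac{n+\nu}{2w},\qquad e^\phi=w^{-2},\qquad w^{-1}\nu=-\rho\partial_\rho+B.
\]
Hence $\phi$, $F-I$, and $\xi$ are $O_*(\rho)$, and $B=O_*(\rho^2)$. The formula for $|\hat\chib|$ follows from the interpretation of $\sigma$ in \S1.2.

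The restrictions of the connection forms to $TM$ are computed from $K$, from $w$, and from the brackets of $E_4-E_3$, $E_1$, $E_2$. The frame components of all these differ by $O_*(\rho)$ from their values in the flat model. Each form in \eqref{Seven} annihilates a frame vector transverse to $M$, so $\Gamma-\mathring\Gamma=O_*(\rho)$. Lemma \ref{System}\eqref{Sys-b} gives $W=O_*(\rho)$.

For the remaining claims we use an elementary fact. If $(3-\rho\partial_\rho)f=\rho^2G$ with $G$ bounded, then
\[
f=\rho^3\Big(c+\int_\rho^{\rho_0}G(t)t^{-2}\,dt\Big)=O(\rho^2),
\]
and $\rho^{-2}f$ has the same limit as $G$ whenever $G$ has one.

Consider the $E_A$ component of the constraint $\Div_g(K+g)=d\tr_g(K+g)$. The frame components of $K+g$ are $O_*(\rho)$, and derivatives along $E_1,E_2$ gain a factor of $\rho$. The connection differs by $O_*(\rho)$ from that of the hyperbolic half-space. The constraint therefore reads
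\[
(3-\rho\partial_\rho)K(\nu,E_A)=O_*(\rho^2).
\]
Thus $K(\nu,E_A)=O_*(\rho^2)$, and $K(\nu,e_A)=O_*(\rho)$. Since $\eta-\etab=2K(\nu,\cdot)$ and $\eta+\etab=d\phi$, both $\eta$ and $\etab$ are $O_*(\rho)$.

Finally let $\mu=u\tr\chib=\tr\Theta=O_*(\rho)$. The trace of \eqref{Cross}, and \eqref{Ray}, give on $M$
\[
E_4\mu=-2\mu-\tfrac12\kappa_\gamma\rho^2+O(\rho|\mu|+\rho^3),\qquad
E_3\mu=\mu-\rho^2|\hat\chib|^2+O(\rho|\mu|).
\]
Subtracting,
\[
(3-\rho\partial_\rho)\mu=\rho^2\big(|\hat\chib|^2-\tfrac12\kappa_\gamma\big)+O(\rho|\mu|+\rho^3).
\]
This first gives $\mu=O(\rho^2)$. The error term is then $O(\rho^3)$, and the limit follows.
\end{proof}

%---------------
\section{Construction of the past development}\label{Past}

We work on the regions
\[
\cR=\{v>R,\ u>u_1,\ 0\le s\le s_1\}\times\partial M,\qquad u_1\le e^{-s_1-1}/R,
\]
with $R$ large. Each level set of $s$ in $\cR$ is the product of $\partial M$ with a $z$-interval of length at least $1$. The constants in the Sobolev, Moser, and interpolation inequalities on these sets are therefore uniform. The future-directed integral curves of $L$ and $\Lb$ stay in $\cR$ until they reach $M$. Unless we say otherwise, constants do not depend on $R$, $s_1$, or $u_1$.

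\subsection{The energy estimate}
The point of the next lemma is that $A_0$ does not depend on $N$.

\begin{lemma}\label{Energy}
There is a universal constant $A_0$ with the following property. For each $N\ge6$ there are $\epsilon_N,C_N>0$ such that, if the gauge exists on $\cR$ and
\begin{equation}\label{Small}
|\Phi|+|Z\Phi|\le\epsilon_N
\end{equation}
there, then $|Z^j\Phi|\le C_NR^{-1}e^{A_0s}$ on $\cR$ for $j\le N-2$.
\end{lemma}

\begin{proof}
Apply $Z^j$ to \eqref{Hyp} for $j\le N$, pair with $Z^j\Phi$, and integrate over a level set of $s$. The fixed boundary $z=\log R$ contributes the quadratic form of $-P$. The boundary $u=u_1$ moves with velocity $dz/ds=-1$ and contributes that of $P-I$. Both are nonpositive.

The constant maps $P$ and $\mathcal L$ commute with $Z^j$. All other terms are quadratic in $\Phi$, since $\xi$ and $B$ are components of $\Phi$. Integration by parts on $\partial M$ and the Moser inequalities bound their contribution by $C'_N\|\Phi\|_{C^1}\|\Phi\|_{H^N}^2$. Hence
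\[
\frac d{ds}\|\Phi\|^2_{H^N}\le\big(2|\mathcal L|+C_N'\epsilon_N\big)\|\Phi\|_{H^N}^2.
\]
Take $A_0=|\mathcal L|+1$ and $\epsilon_N\le2/C'_N$. By Lemma \ref{InitialValues}, the initial norm is $O(R^{-1})$. Gr\"onwall's inequality and the Sobolev embedding finish the proof.
\end{proof}

As long as \eqref{Small} holds, the gauge can be continued in the usual way. The fields $F$ and $\phi$ solve linear ordinary differential equations in $s$ with bounded coefficients, so the metric does not degenerate at finite $s$. The same energy inequality, with larger constants, bounds the derivatives of every order. The solution thus extends smoothly to the last level set of $s$. The local existence theorems for the Einstein and eikonal equations carry it slightly further, the lateral boundaries being null. By the monotonicity of $u$ and $v$, the result is a globally hyperbolic past development of part of $M$, and so is contained in $\cM$.

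\subsection{Transport estimates}
We introduce the rescaled shear and expansion
\[
\Psi=v\hat\chib,\qquad m=ve^{-\phi}\tr\chib .
\]
Integrating \eqref{Ray} gives
\begin{equation}\label{Mass}
m(u,v,y)=m_0(v,y)+\frac1v\int_u^{1/v}e^{-\phi}|v\chib|^2\,du',
\end{equation}
where $m_0$ is the value on $M$. By Lemma \ref{InitialValues}, $|m_0|\le C_0$ for a constant $C_0$ that depends only on the data.

\begin{lemma}\label{Transport}
Let $0<a\le1$, and suppose that on $\cR$
\begin{equation}\label{Good}
|Z^j\Theta|+|Z^j(u\omb)|\le C_1u^a\qquad(j\le4).
\end{equation}
If $R$ is large, then the following hold with constants that depend only on $a$, $C_1$, and the data.
\begin{enumerate}
\item\label{Tr-a} The fields $F-I$, $h-\gamma$, $\phi$ are $O(v^{-a})$, together with four $Z$-derivatives. So are $\eta$, $\etab$, $B$ with three $Z$-derivatives, and $\Phi$ with one.
\item\label{Tr-b} $|L\omb|\le Cv^{-2}(1+|v\chib|)$.
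\item\label{Tr-c} Let the integral curve of $L$ from $(u,v,y)$ meet $M$ at the point with collar coordinates $(u,y')$. Then $\dist_\gamma(y,y')\le Cv^{-a}$ and
\begin{equation}\label{News}
\left|\,|\Psi(u,v,y)|-\frac{|\sigma(u,y')|}{2u}\right|\le Cv^{-a}\Big(1+\frac{|\sigma(u,y')|}{u}+\sup|m|\Big),
\end{equation}
where the supremum is taken along that curve.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $E_3=-\partial_s$ commutes with $Z$, and $\int u^a\,ds\le v^{-a}/a$ along its integral curves. By the definitions, \eqref{First}, and \eqref{Torsion},
\begin{gather*}
E_3F=-F\Theta,\qquad E_3\phi=u\omb,\\
E_3\etab=\Div(u\chib)-d\tr(u\chib)+\tr(u\chib)(d\phi-\etab),\qquad
E_3B=\frac{u}{2v}e^\phi h^{-1}(\eta-\etab).
\end{gather*}
Here $u\chib=F\Theta F^{-1}$ and $h=\gamma(F^{-1}\cdot,F^{-1}\cdot)$, and the divergence of an endomorphism is the same for $q$ and for $h$. We differentiate these equations and integrate them in the order written, starting from Lemma \ref{InitialValues}. This proves \eqref{Tr-a}, except for the claim about $\Phi$.

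For that claim, note that $u$ and $(u/v)^{1/2}$ are at most $1/v$. The brackets of the frame are
\begin{align*}
[E_3,E_A]&=\tfrac12(1+u\omb)E_A-\Theta^B_AE_B,&
[E_3,E_4]&=\tfrac12\textstyle\sum_A(\eta-\etab)(E_A)E_A,\\
[E_4,E_A]&=-\tfrac12E_A+O(v^{-a})E_B,&
[E_1,E_2]&=O(v^{-1})E_B.
\end{align*}
Their coefficients, and the functions $E_b\log\lambda$, differ from those of the flat model by $O(v^{-a})$, together with two $Z$-derivatives. By the Koszul formula the same holds for $\Gamma$. Lemma \ref{System}\eqref{Sys-b} then bounds $W$ and $ZW$.

It follows from \eqref{Tr-a} that
\[
v\chi-I=O(v^{-a}),\qquad \kappa=O(v^{-2}),\qquad |\nabla\etab|_q+|\eta|_q^2+|\etab|_q^2=O(v^{-2-a}).
\]
Now \eqref{Lapse} gives \eqref{Tr-b}. The trace-free part of \eqref{Cross} gives
\[
|\nabla_L\Psi|\le Cv^{-1-a}\big(1+|\Psi|+|m|\big).
\]
At the endpoint on $M$ we have $|\Psi|=|\sigma|/2wu$ and $w=1+O(u)$, so Gr\"onwall's inequality yields \eqref{News}. The bound on $\dist_\gamma(y,y')$ follows from $Ly=B/v$.
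\end{proof}

\subsection{Existence}

\begin{proposition}\label{Strip}
For any data set and any $s_1>0$ there is $R$ such that the gauge exists on $\{v>R,\ 0\le s\le s_1\}\times\partial M$. There \eqref{Good} holds with $a=1$ and with $C_1$ depending on $s_1$.
\end{proposition}

\begin{proof}
Take $N=6$. If $R$ is large compared with $e^{A_0s_1}$, the conclusion of Lemma \ref{Energy} improves \eqref{Small}. By continuity the gauge exists on $\cR$, and we let $u_1\to0$. Given a point, we apply Lemma \ref{Energy} again with $R$ replaced by numbers increasing to its $v$ coordinate. This gives $|Z^j\Phi|\le Cv^{-1}e^{A_0s_1}$ for $j\le4$. Finally $v^{-1}\le ue^{s_1}$.
\end{proof}

\begin{proposition}\label{Wedge}
Suppose that $\sigma=O(\rho^\delta)$ with $0<\delta\le1$. Then there is $R$ such that the gauge exists on $\{v>R,\ 0<u\le1/v\}\times\partial M$. There \eqref{Good} holds with $a=\delta/2$, and
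\begin{equation}\label{Sharp}
|v\chib|+|\omb|\le Cu^{\delta-1}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $N$ with $N-2\ge16(A_0+1)/\delta$. Assume on $\cR$ both \eqref{Small} and
\begin{equation}\label{Boot}
|v\chib|+|\omb|\le u^{3\delta/4-1}.
\end{equation}
By Lemma \ref{InitialValues}, these hold strictly on $M$ if $R$ is large.

Lemma \ref{Energy} gives $|Z^j\Phi|\le Cu^{-A_0}$ for $j\le N-2$, while \eqref{Boot} gives $|\Theta|+|u\omb|\le u^{3\delta/4}$. We interpolate at fixed $s$ on the product of $\partial M$ with a unit $z$-interval, where $u$ varies by a bounded factor. For $j\le4$ we obtain
\[
|Z^j\Theta|+|Z^j(u\omb)|\le Cu^{3\delta/4-4(A_0+1)/(N-2)}\le Cu^{\delta/2}.
\]
So Lemma \ref{Transport} applies with $a=\delta/2$. It gives $|\Phi|+|Z\Phi|\le CR^{-\delta/2}$, which improves \eqref{Small}.

Next, \eqref{Mass} and \eqref{Boot} give
\[
|m|\le C_0+C\int_u^1t^{3\delta/2-2}\,dt\le C_0+Cu^{\delta-1}\int_0^1t^{\delta/2-1}\,dt\le Cu^{\delta-1}.
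\]
Then \eqref{News} gives $|\Psi|\le Cu^{\delta-1}$. Since $\omb$ is bounded on $M$, integrating Lemma \ref{Transport}\eqref{Tr-b} along $L$ gives $|\omb|\le Cu^{\delta-1}$. This is \eqref{Sharp}, which improves \eqref{Boot} by the factor $Cu^{\delta/4}\le CR^{-\delta/4}$.

No constant depends on $s_1$ or $u_1$. One value of $R$ therefore serves for all the regions $\cR$, and these exhaust the stated set.
\end{proof}

\subsection{A lower bound for the shear}
Suppose that $\sigma$ is not $O(\rho)$, so that $\delta_0\le1$. Let $p$ be the highest power of $\log\rho$ that accompanies an exponent of real part $\delta_0$, and set
\[
\ell(\rho)=\rho^{\delta_0}|\log\rho|^p.
\]
Then $\ell(\rho)/\rho\to\infty$. If $\delta_0=0$, then $\ell=1$ because $\sigma$ is bounded. We work in the region of Proposition \ref{Wedge} if $\delta_0>0$, and in that of Proposition \ref{Strip} if $\delta_0=0$.

\begin{lemma}\label{Lower}
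There are an open disc $\cO\subset\partial M$ and $c>0$ such that
\[
\int_u^{eu}|\Psi(u',v,y)|^2\,du'\ge c\,\frac{\ell(u)^2}{u}
\]
whenever $y\in\cO$, $s\ge1$, and $v$ is sufficiently large. If $\delta_0=0$, then $\cO$ and $c$ do not depend on $s_1$.
\end{lemma}

\begin{proof}
We have $\sigma=\ell(\rho)\big(T(\log\rho,y)+o(1)\big)$, where $T(x,y)=\sum_je^{ik_jx}\sigma_j(y)$ is a nonzero finite sum with distinct real $k_j$. Choose $y_0$ at which some $\sigma_j$ is nonzero. The exponentials are linearly independent on a unit interval, and translation in $x$ changes only the phases of their coefficients. Hence $\int_x^{x+1}|T(x',y_0)|^2\,dx'$ has a positive lower bound independent of $x$.

Since $T$ is continuous in $y$ uniformly in $x$, there are a disc $\cO'$ about $y_0$ and $c'>0$ such that
\[
\int_u^{eu}\rho^{-2}|\sigma(\rho,y'(\rho))|^2\,d\rho\ge c'\ell(u)^2/u
\]
for all small $u$ and all curves $y'$ in $\cO'$. Let $\cO$ be a smaller concentric disc. By Lemma \ref{Transport}\eqref{Tr-c}, it remains to show that $v^{-a}(1+\sup|m|)$ is $o(\ell(u)/u)$ as $v\to\infty$. Recall that $u\le1/v$.

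If $\delta_0=0$, then \eqref{Good} with $a=1$ gives $|m|\le Cv\le C/u$, which suffices. If $\delta_0>0$, apply Proposition \ref{Wedge} with some $\delta\in(\delta_0/2,\delta_0)$, $\delta\ne\frac12$. Then \eqref{Mass} and \eqref{Sharp} give $|m|\le C(1+u^{2\delta-1})=o(\ell(u)/u)$.
\end{proof}

%-------------
\section{Construction of trapped surfaces}\label{Trapped}

\subsection{Graphs in the outgoing null hypersurfaces}
The shear typically vanishes somewhere on $\partial M$, so the surfaces $S_{u,v}$ need not be trapped. As in \cite{KLR}, we deform them along $L$.

\begin{lemma}\label{Graph}
Fix $f\in C^\infty(\partial M)$ and assume \eqref{Good}. For $v$ large, a surface on which $u$ and $ve^{-f}$ are constant has positive expansion along $L$. Its expansion $\theta$ along the other future null normal, suitably scaled, satisfies
\begin{equation}\label{Expansion}
v\theta=2m+\Delta_\gamma f+O(v^{-a}).
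\end{equation}
\end{lemma}

\begin{proof}
The expansion along $L$ is $\tr\chi=(2+o(1))/v$. Put
\[
Y=\frac{v\grad_qf}{1-Bf}=\frac{\grad_hf}{v(1-Bf)}.
\]
The tangent vectors of the surface are $X+q(Y,X)L$, with $X$ tangent to $S_{u,v}$. Its second null normal is $\Lb'=2e^{-\phi}\Lb+Y+\frac12|Y|_q^2L$. Let $X_A$ be $q$-orthonormal, and set $Y_A=q(Y,X_A)$ and $X_A'=X_A+Y_AL$. The formulas of \S2.1 give
\begin{align*}
\textstyle\sum_A\bg(\bD_{X_A}\Lb',X_A')&=2e^{-\phi}\tr\chib+\etab(Y)+\Div Y-q(\hat\chi Y,Y),\\
\textstyle\sum_AY_A\,\bg(\bD_L\Lb',X_A')&=\etab(Y)+(L\phi)|Y|_q^2+\tfrac12L|Y|_q^2,
\end{align*}
and $\theta$ is the sum of these two lines.

By Lemma \ref{Transport}\eqref{Tr-a}, $v\Div Y=\Delta_\gamma f+O(v^{-a})$. The quantities $v\etab(Y)$, $v\hat\chi$, and $vL\phi$ are $O(v^{-a})$. Finally $|Y|^2_q=|df|_h^2/(1-Bf)^2$ is bounded, and its derivative along $vL=\partial_z+E_3+B$ is $O(v^{-a})$.
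\end{proof}

\subsection{The proof of Theorem \ref{Horizon}}
Take $R$ larger than in Proposition \ref{Wedge}, and let $\cK=\{\rho\ge1/R\}$. From a point $(u,v,y)$, the integral curves of $L$ and $\Lb$ reach $M$ at $\rho=u$ and $\rho=1/v$ respectively. Every future causal curve from that point meets $M$ between these two values. In particular, points with $v>R$ are not in $J^-(\cK)$, whereas points with $v=R$ are. Since the future of a compact subset of $\cM$ meets $M$ in a compact set, we also see that
\begin{equation}\label{Proper}
\text{$u$ has a positive lower bound on $\{v\ge R\}\cap J^+(\mathcal C)$ for each compact $\mathcal C\subset\cM$.}
\end{equation}

Let $x\in J^-(M)\setminus J^-(\cK)$, and follow a causal curve backward from $M$ to $x$. It cannot reach $v=R$, and by \eqref{Proper} it cannot approach $u=0$. Hence $x$ lies in the region $v>R$. This identifies $J^-(M)\setminus J^-(\cK)$.

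By Lemma \ref{Transport}, the fields $\phi$, $h-\gamma$, $B$ and their first $Z$-derivatives are $O(v^{-\delta/2})$. By \eqref{First} and \eqref{Sharp}, their $u$-derivatives are $O(u^{\delta-1})$. Since $v\partial_v=\partial_z+u\partial_u$, they are locally $C^{0,\delta}$ up to $u=0$. We attach $\{u\le0,\ v>R\}\times\partial M$ and extend the fields to be independent of $u$ there. The resulting manifold is Hausdorff by \eqref{Proper}. This proves \eqref{Hor-a}.

The integral curves of $\Lb$ have affine parameter $\int e^\phi\,du$, which is finite. The fields $Fe_A$ are parallel along them modulo $\Lb$, and the $e_A$ are Jacobi fields. Thus $F^{-1}$ is a matrix solution of the Jacobi equation that is bounded, with bounded inverse. If the curvature were bounded in a parallel frame, then the derivative of $F^{-1}$ would be bounded, and so would $\chib$. But by Lemma \ref{Lower}, the mean of $|\Psi|^2$ over $[u,eu]$ is at least a multiple of $\ell(u)^2/u^2$, which tends to infinity. This proves \eqref{Hor-b}.\qed

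\subsection{The proof of Theorem \ref{Trapping}}
Suppose that $\delta_0\le\frac12$, and let $\cO$ and $c$ be as in Lemma \ref{Lower}. Choose a smooth function on $\partial M$ that has mean zero and equals $2C_0+1$ outside $\cO$. Write it as $\Delta_\gamma f$ with $\min f=0$, and let $f_*=\max f$. For a decreasing function $U$ to be chosen, set
\[
S_V=\{u=U(V),\ v=Ve^{f(y)}\}.
\]

By \eqref{Mass}, $m\ge-C_0$ everywhere. So the right side of \eqref{Expansion} is positive outside $\cO$ once $V$ is large. It is also positive over $\cO$, provided that
\begin{equation}\label{Need}
2m\ge1+\sup|\Delta_\gamma f|\quad\text{on the part of $S_V$ over $\cO$}.
\end{equation}
We may assume that $e^{-\phi}\ge\frac12$.

If $\delta_0=0$, take $U(V)=t/V$ with $0<t\le e^{-f_*-1}$, and apply Proposition \ref{Strip} with $s_1=-\log t$. On $S_V$ we have $uv=te^f$. For $V$ large, \eqref{Mass} and Lemma \ref{Lower} give over $\cO$
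\[
m\ge-C_0+\frac{c}{2uv}\ge-C_0+\frac{c}{2te^{f_*}}.
\]
None of $C_0$, $c$, $f$ depends on $t$. We obtain \eqref{Need} by first taking $t$ small and then $V$ large.

If $0<\delta_0\le\frac12$, take $U(V)=e^{-V^2}$. Now $\ell(u)^2/u\ge1$. Summing Lemma \ref{Lower} over the intervals $[e^ku,e^{k+1}u]$ contained in $[u,1/v]$ gives
\[
m\ge-C_0+\frac{c\lfloor s\rfloor}{2v}
\]
over $\cO$. On $S_V$ we have $s=V^2-\log V-f$, so \eqref{Need} holds for $V$ large.

In both cases $S_V$ is past-trapped for all $V\ge V_0$. Its area is comparable to $V^2$, and its future meets $M$ only where $\rho\le1/V$. The union $\cT$ of these surfaces is the zero set of $G=u-U(ve^{-f})$, and
\[
\bg^{-1}(dG,dG)=-4e^{-\phi-f}|U'|(1-Bf)+e^{-2f}|U'|^2|df|_h^2 .
\]
Since $U'<0$ and $U'\to0$, the hypersurface $\cT$ is spacelike if $V_0$ is large. This proves \eqref{Trap-a}.

\medskip
For \eqref{Trap-b}, choose $\rho$ so that $\gamma$ is the unit round metric, and apply Proposition \ref{Wedge} with some $\delta>\frac12$. By \eqref{Mass}, \eqref{Sharp}, and Lemma \ref{InitialValues},
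\[
m=m_0+O(v^{-2\delta})=-\tfrac12+o(1)\qquad(v\to\infty),
\]
uniformly in $u$ and $y$. Choose $R$ as in Theorem \ref{Horizon}, so large that $\tr\chib<0$ for $v\ge R$. It suffices to show that no closed past-trapped surface $S\subset J^-(M)$ meets the region $v>R$.

Suppose that one does. By \eqref{Proper} there is $u_0>0$ such that $u>u_0$ on $S\cap\{v\ge R\}$. Following $-\Lb$ from $S$, we see that the closed set $J^-(S)$ meets $\{u=u_0,\ v>R\}$. Let $x$ maximize $v$ on this intersection. Then $x\notin S$, and so $x\notin M$ by acausality.

Let $S'$ be the surface $S_{u_0,v}$ through $x$. By maximality, no point of $S'$ lies in the open set $I^-(S)$. Lemma \ref{Compare} shows that the causal curve from $x$ to $S$ leaves $S'$ along a null normal with positive expansion. This normal is not $L$, again by maximality. It is not $\Lb$, because $\tr\chib<0$. This contradiction completes the proof.\qed

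\subsection{The proof of Theorem \ref{Slices}}
Suppose that $\sigma$ is not $O(\rho)$. Let $\mathcal W\subset\cM$ be the region of Proposition \ref{Wedge} if $\delta_0>0$. If $\delta_0=0$, let it be the region of Proposition \ref{Strip} used in the last proof. The domain of dependence $D(M)\subset\cV$ is a globally hyperbolic development of the data, so we identify it with an open subset of $\cM$.

\medskip
\emph{Step 1. Every point of $\mathcal W$ with $v$ sufficiently large lies in $\mathcal U:=D(M)\cap I^+(M_0)$.}

Let $x_0\in\mathcal W\setminus\mathcal U$. The points of $\mathcal W\setminus\mathcal U$ with $u\ge u(x_0)$ and $v\ge v(x_0)$ form a compact set. Let $x$ maximize $uv$ on it. Then $x\notin M$, and a short future timelike curve from $x$ lies in $\mathcal U$, apart from $x$ itself. Viewed in $\cV$, this curve remains in $I^+(M_0)$. It therefore has a past endpoint $x'\in J^+(M_0)$, which lies in the closure of $D^-(M)$. The set $I^+(x')\cap M$ is contained in the compact set $\cK_x=J^+(x)\cap M$, computed in $\cM$.

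If $x'\notin D^-(M)$, then $x'$ lies on the past Cauchy horizon of $M$. This horizon is contained in $I^-(M)$, and it contains a future-inextendible null geodesic from $x'$; see \cite[Proposition 14.53]{ONeill}. That geodesic would be imprisoned in the compact set $J^+(x')\cap J^-(\cK_x)$, which is impossible. Hence $x'\in D^-(M)$, and $x'=x$. Since $x\notin\mathcal U$, we conclude that $x\in M_0\cap D^-(M)$.

If the claim fails, we thus obtain points $x_k\in M_0\cap D^-(M)$ with $v(x_k)\to\infty$. A subsequence converges to a point of $M_0\subset I^-(M)$. So one fixed point of $M$ lies in $I^+(x_k)$ for infinitely many $k$. This is impossible, because $\rho\le1/v(x_k)$ on $J^+(x_k)\cap M$.

\medskip
\emph{Step 2. The case $\delta_0>0$.}

By Step 1, the past-directed null geodesics of Theorem \ref{Horizon}\eqref{Hor-b} with $v$ large remain in $I^+(M_0)$. They therefore have past endpoints in the smooth spacetime $\cV$, and the curvature along them is bounded in a parallel frame. This contradicts that theorem.

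\medskip
\emph{Step 3. The case $\delta_0=0$.}

Take $V_0$ so large that Step 1 applies for $v\ge V_0$. Let $\cT_V$ be the compact part of $\cT$ between $S_{V_0}$ and $S_V$, and let
\[
\cK_0=\{ve^{-f}=V_0,\ U(V_0)\le u\le1/v\}\supset S_{V_0}.
\]
Choose $r_1\ge r_0$ such that $r\le r_1$ on $J^-(\cK_0)\cap M_0$. We claim that $r\le r_1$ on $J^-(\cT_V)\cap M_0$ for every $V$.

If not, let $x$ maximize $r$ on this compact set, and let $S'$ be the level set of $r$ through $x$. By maximality, no timelike curve runs from $S'$ to $\cT_V$. Consider a causal curve from $x$ to $\cT_V$. It does not end on $S_{V_0}$, since $r(x)>r_1$. It does not end at an interior point of the spacelike hypersurface $\cT_V$, since it could then be deformed to a timelike curve from $x$ to $\cT_V$. So it ends on $S_V$.

By Lemma \ref{Compare}, it leaves $S'$ along a null normal with positive expansion. By \eqref{Untrapped}, this is the outward normal. The first variation formula now shows that moving $x$ slightly outward in $M_0$ produces a timelike curve to $S_V$. This contradicts the maximality of $r(x)$ and proves the claim.

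Finally let $x\in M$ have $v(x)>V_0e^{f_*}$, and take $V>v(x)$. A past-directed causal curve from $x$ to $M_0$ must leave the compact set
\[
\{V_0\le ve^{-f}\le V,\ U(ve^{-f})\le u\le1/v\}\subset I^+(M_0).
\]
Since $u$ and $v$ do not increase along it and $f\ge0$, it leaves through $\cK_0\cup\cT_V$. Hence $r\le r_1$ on $J^-(x)\cap M_0$. The remaining points of $M$ form a compact set, so $J^-(M)\cap M_0$ is relatively compact. This contradicts $M_0\subset I^-(M)$.\qed

%--------------------------------
\end{document}
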